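\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\M}{\mathcal M}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Piatetski-Shapiro primes]{Piatetski-Shapiro primes of arbitrary exponent over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the prime number theorem for the sequence $\fl{f^c}$ in $\F_q[T]$, for every non-integer rational exponent $c>0$ prime to the characteristic, when $q$ is fixed and large in terms of $c$. One may also require $f$ to be prime, and treat any number of distinct exponents at once. The error term saves a power. For one exponent and large characteristic, the saving does not deteriorate as the sequence becomes thinner, and it approaches square-root cancellation as the denominator of $c$ grows. The proof bounds the singular locus of a complete intersection, following Sawin's treatment of short intervals.
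\end{abstract}

\maketitle

\section{Introduction}

This paper counts primes in very thin nonlinear subsets of $\F_q[T]$, with $q$ fixed and the degree tending to infinity. The subsets are the Piatetski-Shapiro sequences $\fl{f^c}$. Among the $X$ monic polynomials of a given degree, such a sequence has $X^{1/c}$ terms, and we allow $c$ to be arbitrarily large.

Let $p$ be the characteristic of $\F_q$, and let $\M_n$ be the set of monic polynomials of degree $n$. For $y\in\F_q((1/T))$, write $y=\fl y+\{y\}$, where $\fl y$ is a polynomial and $\deg\{y\}<0$. If $p\nmid b$, $b\mid n$ and $f\in \M_n$, then $f$ has a unique $b$th root in $\F_q((1/T))$ with leading term $T^{n/b}$. This defines $f^{a/b}$ for every integer $a$.

Let $\mu$, $\Lambda$ and $d_j$ be the M\"obius, von Mangoldt and $j$-fold divisor functions, so that $d_1=1$. For $m\ge2$, their averages over $\M_m$ are
\[ \langle\mu\rangle_m=0,\qquad \langle\Lambda\rangle_m=1,\qquad \langle d_j\rangle_m=\binom{m+j-1}{j-1}. \]

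\begin{theo}[Corollary \ref{cor-pair}]\label{intro-pair}
Let $c=a/b>1$ be a fraction in lowest terms with $b\geq 2$ and $p\nmid ab$. Let $n$ be a positive multiple of $b$, let $M\in\F_q[T]$ have degree less than $cn$, and let $F,G\in\{1,\mu,\Lambda\}$. Then
\[ \Bigl|\sum_{f\in\M_n}F(f)\,G(\fl{f^c}+M)-\langle F\rangle_n\langle G\rangle_{cn}\,q^n\Bigr|
\le (a+2)^{10(c+1)n}\,q^{\left(\frac12+\frac1{2b}+\frac ap\right)n+\frac12}. \]
\end{theo}

If $p$ and $q$ are large in terms of $c$ and $\epsilon$, the error term is $O_q\bigl((q^n)^{\frac12+\frac1{2b}+\epsilon}\bigr)$. This exponent is at most $\frac34+\epsilon$, however large $c$ is.

With a smaller power saving, we can treat small characteristic and any number of exponents.

\begin{theo}[Corollary \ref{cor-primes}]\label{intro-tuples}
Let $c_1,\dots,c_k$ be distinct positive rational numbers, none an integer, with least common denominator $b$. There are $\delta>0$, $q_0$ and $n_0$, depending only on the $c_i$, with the following property. Suppose that $q\ge q_0$, and that $p$ divides no numerator or denominator of the $c_i$. Let $n\ge n_0$ be a multiple of $b$, and let $M_i\in\F_q[T]$ have degree less than $c_in$. Then the number of $f\in\M_n$ for which
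\[ f,\quad \fl{f^{c_1}}+M_1,\quad\dots,\quad \fl{f^{c_k}}+M_k \]
are all irreducible differs from $q^n/(c_1\cdots c_k\,n^{k+1})$ by at most $q^{(1-\delta)n}$.
\end{theo}

The condition on $p$ cannot be dropped. If $p$ divides the denominator of $c$, then $f^c$ does not in general lie in $\F_q((1/T))$. If $p$ divides the numerator, then $\fl{f^c}$ is a $p$th power. Because of the uniformity in $M_i$, the case $k=1$ also solves a binary additive problem: every polynomial of degree less than $cn$ equals $\pi_1-\fl{\pi_2^c}$ for primes $\pi_1$ and $\pi_2$ of degrees $cn$ and $n$.

Corollary \ref{cor-general} is more general. It allows M\"obius and divisor functions, and it replaces $x^c$ by any expression $\sum_{j\le a}\alpha_jx^{j/b}$ with $\alpha_j\in\F_q((1/T))$ and $\alpha_a$ monic. Negative powers of $x$ do not affect the polynomial part once $n$ is large, so this covers algebraic functions such as $\sqrt{x^3+Tx^2+1}$.

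Over the integers, $\fl{n^c}$ is expected to obey the prime number theorem for every non-integer $c>1$. Piatetski-Shapiro \cite{PS} proved this for $c<12/11$, and Rivat and Sargos \cite{RS} for $c<2817/2426$. Rivat and Wu \cite{RW} found infinitely many primes for $c<243/205$. Deshouillers \cite{Des} found infinitely many primes for almost every $c$, and Balog \cite{Bal} did the same with $n$ restricted to primes. We know of no specific $c>1$ for which this last statement has been proved. Asymptotic formulas for all $c$, conditional on an unproved conjecture, appear in \cite[\S12]{LGR}.

Over a large fixed finite field, Sawin \cite{Saw} estimated divisor sums in intervals of length $X^\epsilon$, and later \cite{SawAP} counted primes in equally thin progressions to squarefree moduli. Sawin and Shusterman \cite{SS1,SS2} counted twin primes and prime values of quadratic polynomials when $q$ is a large enough power of an odd prime. Gou, Wang and Xu \cite{GWX} counted prime pairs for all odd $q>10^{200}$. The only nonlinear sets in this list are the values of quadratics, which have about $X^{1/2}$ elements. We are not aware of earlier work on primes in Piatetski-Shapiro sequences over $\F_q[T]$.

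\vspace{10pt}

Our framework is that of \cite{Saw}, which builds on Hast and Matei \cite{HM} and on Katz's appendix to \cite{Hoo}. The sum is expressed through the cohomology of a complete intersection whose coordinates are the roots of the polynomials involved. One then needs a bound for its singular locus at infinity and a bound for its Betti numbers.

For Theorem \ref{intro-pair}, we bound the singular locus by adapting the logarithmic derivative argument of \cite[Lemma 2.3]{Saw}. That argument does not handle several exponents, and it gives nothing when $p$ is small. In general we show that a singular point either has many repeated roots, or produces a long gap in the Laurent expansion of some $\sum_i B_if^{c_i-1}$, where the $B_i$ are polynomials of small degree. Lemma \ref{gap} shows that such gaps occur only in codimension proportional to $n$. Its proof lowers the exponents by repeatedly differentiating in $f$ or extracting $p$th roots, and can be viewed as a geometric form of Weyl differencing.

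The Betti number bound of \cite{Saw} for $\mu$ and $\Lambda$ is superexponential, so it cannot be used when $q$ is fixed. We obtain an exponential bound by finding the relevant sheaves in the homology of the unit group of $\F_q[T]/(g)$, which is defined by quadratic equations. A different low-degree presentation serves a similar purpose in \cite{GWX}, where the idea is credited to Sawin and Shusterman.

The method has three limitations. It requires $q$ to be large, and we have not optimized $q_0$ or $\delta$. It does not apply to integer or repeated exponents, where the singular locus is too big and a singular series is expected. Finally, it does not remove the terms $\frac1{2b}$ and $\frac ap$ from Theorem \ref{intro-pair}.

\section{Geometric setup}\label{s-geom}

In this section $\kappa$ is an algebraically closed field of characteristic $p>0$. We write $\Poly_m\cong\mathbb A^m$ for the space of monic polynomials of degree $m$. For $y\in\kappa((1/T))$, let $\res(y)$ be the coefficient of $T^{-1}$. We call $y$ monic if its leading coefficient is $1$, and we put $\deg0=-\infty$.

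Fix $b\ge2$, $k\geq 1$, and distinct positive integers $a_1,\dots,a_k$ not divisible by $b$. Assume that $p\nmid ba_1\cdots a_k$, and put $c_i=a_i/b$. Let
\[ \Phi_i(x)=\sum_{j=0}^{a_i}\alpha_{i,j}x^{j/b},\qquad \alpha_{i,j}\in\kappa((1/T)), \]
where $\alpha_{i,a_i}$ is monic of degree $e_i$, and put $E=\max_i|e_i|$. Let $n$ be a positive multiple of $b$ such that
\begin{equation}\label{dominant}
N_i:=c_in+e_i\ge2\quad\text{and}\quad \deg\alpha_{i,j}+jn/b<N_i\ \text{ for } j<a_i .
\end{equation}
For fixed $\Phi_i$, this holds for all large $n$.

Let $Y=\Poly_n$, and define morphisms $Y\to\Poly_{N_i}$ by
\[ P_i(f)=\fl{\Phi_i(f)},\qquad P_i^\infty(f)=\fl{T^{e_i}f^{c_i}}. \]
We also put $N_0=n$, $P_0(f)=P_0^\infty(f)=f$, and $N=\sum_{i=0}^kN_i$.

Give $\mathbb A^N$ the coordinates $x_{i,j}$, for $0\le i\le k$ and $1\le j\le N_i$, and write $f=\prod_j(T-x_{0,j})$. Let $X\subseteq\mathbb A^N$ be defined by the $N-n$ equations that come from comparing coefficients in
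\[ \prod_{j=1}^{N_i}(T-x_{i,j})=P_i(f)\qquad(1\le i\le k). \]
Define $X^\infty$ in the same way, using $P_i^\infty$. Both are finite over $Y$. Let $\overline X\subseteq\mathbb P^N$ be obtained by homogenizing the equations of $X$ with a new variable $z$, and let $D$ be its hyperplane section $z=0$.

\begin{lemma}\label{ci}
The scheme $\overline X$ is a complete intersection of dimension $n$, and $X^\infty$ is the affine cone over $D$.
\end{lemma}

\begin{proof}
The coefficient of $T^{jn/b-h}$ in $f^{j/b}$ is homogeneous of degree $h$ in the roots of $f$. By \eqref{dominant}, the coefficient of $T^{N_i-h}$ in $P_i(f)$ therefore has degree at most $h$ in these roots. Its part of degree $h$ is the corresponding coefficient of $P_i^\infty(f)$. This proves the second claim.

On the cone over $\overline X$, each $x_{i,j}$ with $i\geq 1$ is a root of a monic polynomial whose coefficients are polynomials in $z$ and the $x_{0,j}$. So this cone is finite over $\mathbb A^{n+1}$, which proves the first claim.
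\end{proof}

Let $\Sigma\subseteq X^\infty$ be the locus where the Jacobian matrix of the defining equations has rank less than $N-n$. It is a cone containing the origin. Put $\sigma=\dim\Sigma$. We give two bounds for $\sigma$.

\begin{lemma}\label{sing-pair}
If $k=1$ and $\gcd(a_1,b)=1$, then $\sigma\le n/b+(a_1n+bN_1)/p$.
\end{lemma}

\begin{proof}
Put $u=1/T$. The equations of $X^\infty$ say that
\begin{equation}\label{u-form}
\prod_j(1-ux_{1,j})\equiv\prod_j(1-ux_{0,j})^{c_1}\pmod{u^{N_1+1}}.
\end{equation}
Differentiate with respect to the coordinates, and divide by the common value of the two sides. After this invertible row operation, the column of the Jacobian belonging to a coordinate $x$ is a nonzero multiple of $(1,x,\dots,x^{N_1-1})$. Hence at a point of $\Sigma$ the coordinates take fewer than $N_1$ distinct values.

At such a point, let $m_i(x)$ be the number of $j$ with $x_{i,j}=x$. The logarithmic derivative of \eqref{u-form} with respect to $u$ gives
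\[ \sum_{x\in\kappa}\bigl(bm_1(x)-a_1m_0(x)\bigr)x^h=0\qquad(1\le h\le N_1). \]
By the Vandermonde determinant, $p$ divides $bm_1(x)-a_1m_0(x)$ for every $x\neq0$. If $0<m_0(x)<b$, this integer is nonzero, so $bm_1(x)+a_1m_0(x)\ge p$. There are at most $(a_1n+bN_1)/p$ such $x$. There are at most $n/b$ values of $x$ with $m_0(x)\ge b$.

Thus $f$ has at most $n/b+(a_1n+bN_1)/p$ distinct nonzero roots. These determine the point of $\Sigma$ up to finitely many choices.
\end{proof}

The second bound needs two lemmas. The first is a form of Kronecker's classical relation between Hankel matrices and rational approximation.

\begin{lemma}\label{hankel}
Let $y\in\kappa((1/T))$. Suppose that the matrix $(\res(yT^{i+j}))$, with $0\le i<n$ and $0\le j<L$, has rank at most $s$, where $s<\min(n,L)$. Then there is a nonzero polynomial $Q$ with $\deg Q\le s$ and $\deg\{Qy\}\le s-n-L$.
\end{lemma}

\begin{proof}
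Let $V$ be the space of polynomials $Q_1$ with $\deg Q_1<n$ and $\deg\{Q_1y\}<-L$. It is the left kernel of the matrix, so $\dim V\ge n-s$. Let $Q$ be a nonzero element of $V$ of least degree. Then $\deg Q\le s$. Moreover $Q$ is coprime to $\fl{Qy}$, since dividing $Q$ by a common factor would give another element of $V$. We may assume that $\{Qy\}\ne0$, and we write $\deg\{Qy\}=-m$, so that $m>L$.

For $Q_1\in V$, consider the polynomial
\[ \theta(Q_1)=Q\fl{Q_1y}-Q_1\fl{Qy}=Q_1\{Qy\}-Q\{Q_1y\}. \]
The term $Q\{Q_1y\}$ has negative degree, so $\deg\theta(Q_1)<n-m$. If $\theta(Q_1)=0$, then $Q_1=Qw$ for a polynomial $w$. In that case $\{Q_1y\}=w\{Qy\}$, so $\deg w<m-L$. Since $\theta$ is linear, we obtain
\[ n-s\le\dim V\le\max(n-m,0)+m-L. \]
If $m\le n$, this contradicts $s<L$. Hence $m>n$, and then $m\ge n+L-s$.
\end{proof}

\begin{lemma}\label{gap}
Let $\Gamma\subset\frac1b\mathbb Z\setminus\mathbb Z$ be a finite set, and let $\lambda>0$ satisfy $\gamma+\lambda>0$ for all $\gamma\in\Gamma$. There are $\eta>0$ and $n_0$, depending only on $b$, $\Gamma$ and $\lambda$, with the following property. Suppose that $p\nmid b$ and that $n\ge n_0$ is a multiple of $b$. Let $B_\gamma\in\kappa[T]$, for $\gamma\in\Gamma$, have degree at most $\eta n$ and not all vanish. Then
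\[ Z=\Bigl\{f\in\Poly_n:\ \deg\Bigl\{\sum_{\gamma\in\Gamma}B_\gamma f^\gamma\Bigr\}<-\lambda n\Bigr\} \]
is empty or has dimension at most $(1-\eta)n$.
\end{lemma}

\begin{proof}
We use induction on the integer $\max(0,\max_{\gamma\in\Gamma}b\gamma)$. Let $\Gamma_0$ be the set of $\gamma$ with $B_\gamma\ne0$. There are three cases.

\emph{Case 1: every element of $\Gamma_0$ is negative.} Take $\eta<1/b$. The degrees $\deg B_\gamma+\gamma n$, for $\gamma\in\Gamma_0$, are then distinct, and they lie strictly between $-\lambda n$ and $0$. So $Z$ is empty. This case includes the base of the induction.

\emph{Case 2: $\Gamma_0$ has a positive element, and $p\mid b\gamma$ for all $\gamma\in\Gamma_0$.} Write $B_\gamma=\sum_{h=0}^{p-1}T^hB_{\gamma,h}^p$, with polynomials $B_{\gamma,h}$ of degree at most $\eta n$. Put $y_h=\sum_{\gamma\in\Gamma_0} B_{\gamma,h}f^{\gamma/p}$. Then
\[ \Bigl\{\sum_\gamma B_\gamma f^\gamma\Bigr\}=\sum_{h=0}^{p-1}T^h\{y_h\}^p. \]
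The nonzero terms on the right have distinct degrees modulo $p$. Thus $\deg\{y_h\}<-\lambda n/p$ for all $h$ and all $f\in Z$. Choose $h$ so that the $B_{\gamma,h}$ do not all vanish. The set $\Gamma_0/p$ lies in $\frac1b\mathbb Z\setminus\mathbb Z$, and we conclude by the induction hypothesis for $(\Gamma_0/p,\lambda/p)$.

\emph{Case 3: $\Gamma_0$ has a positive element, and $p\nmid b\gamma$ for some $\gamma\in\Gamma_0$.} Put
\[ \Gamma'=\{\gamma-1:\gamma\in\Gamma_0,\ p\nmid b\gamma\},\qquad \lambda'=\lambda+1-\tau, \]
where $\tau=\frac12\min(1,\lambda,\min_{\gamma\in\Gamma}(\gamma+\lambda))$. The induction hypothesis applies to $(\Gamma',\lambda')$ and gives a constant $\eta'$. Take $\eta\le\frac12\min(\eta',\tau)$.

Suppose that $Z$ has an irreducible component $Z'$ of dimension $n-s$ with $s<\eta n$. With $L=\fl{\lambda n}$, the set $Z$ is defined by the equations $\res(T^j\sum_\gamma B_\gamma f^\gamma)=0$ for $0\le j<L$. Their Jacobian at $f$ is the matrix of Lemma \ref{hankel} for
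\[ y=\sum_{\gamma\in\Gamma_0}\gamma B_\gamma f^{\gamma-1}. \]
At every $f\in Z'$ this matrix has rank at most $s$. So, for $n$ large, each $f\in Z'$ admits a nonzero $Q$ of degree at most $s$ with
\[ \deg\Bigl\{\sum_{\gamma\in\Gamma_0}\gamma QB_\gamma f^{\gamma-1}\Bigr\}\le s-n-L<-\lambda'n. \]
The polynomial $\gamma QB_\gamma$ is nonzero exactly when $\gamma-1\in\Gamma'$, and its degree is at most $2\eta n\le\eta'n$. For fixed $Q$, the solutions $f$ therefore form a set of dimension at most $(1-\eta')n$. Up to scalars, $Q$ varies in $\mathbb P^s$. Hence $n-s\le s+(1-\eta')n$, which contradicts $2s<\eta'n$.

In Case 2 we have $p\le\max_\gamma b\gamma$. So for given $b$, $\Gamma$ and $\lambda$, only finitely many instances of the induction hypothesis are used as $p$ and $\Gamma_0$ vary. The constants can thus be chosen independently of $p$ and $\Gamma_0$.
\end{proof}

A \emph{repeated pair} at a point of $\mathbb A^N$ is a pair of coordinates $x_{i,j}$, $x_{i,j'}$, with the same $i$ and with $j\neq j'$, that take the same value. Let $R_t\subseteq\mathbb A^N$ be the set of points having $t$ disjoint repeated pairs. It is a finite union of linear subspaces.

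\begin{prop}\label{sing-general}
There are $\eta>0$, depending only on $b,a_1,\dots,a_k$, and $n_0$, depending only on these and $E$, such that for $n\ge n_0$ we have
\[ \sigma\le(1-\eta)n. \]
Moreover, $\dim(X\cap R_t)\le(1-\eta)n$ for some integer $t\le\min_iN_i/3$.
\end{prop}

\begin{proof}
Apply Lemma \ref{gap} with $\Gamma=\{c_1-1,\dots,c_k-1\}$ and $\lambda=1-\frac1{2b}$. Call the resulting constant $\eta_1$. We may decrease it so that $\eta_1\le\frac1{2b}$. Put $t=\fl{\eta_1n/(8k)}$. For $n$ large we have
\begin{equation}\label{t-small}
2t+2E+1\le\eta_1n/(2k)\qquad\text{and}\qquad t\le\min_iN_i/3 .
\end{equation}

Identify the tangent space of $Y$ with the space $\kappa[T]_{<n}$ of polynomials of degree less than $n$. At $f$ we have $dP_0^\infty(v)=v$, and $dP_i^\infty(v)=c_i\fl{T^{e_i}f^{c_i-1}v}$ for $i\ge1$. Call $f$ \emph{good} if the map
\begin{equation}\label{surj}
\kappa[T]_{<n}\to\bigoplus_{i=0}^k\kappa[T]/(G_i),\qquad v\mapsto(dP_i^\infty(v))_i
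\end{equation}
is surjective for all monic polynomials $G_0,\dots,G_k$ of total degree at most $2t$. Otherwise call $f$ \emph{bad}.

\emph{Step 1: the bad $f$ lie in a set of dimension at most $(1-\eta_1/2)n$.} Every linear form on $\kappa[T]/(G)$ is $g\mapsto\res(Ag/G)$ for some $A$ with $\deg A<\deg G$. For such $A$ we have $\res(A\fl y/G)=\res(Ay/G)$ for all $y$. So if \eqref{surj} is not surjective, there are polynomials $A_i$, not all zero, with $\deg A_i<\deg G_i$, such that
\[ \Psi=\frac{A_0}{G_0}+\sum_{i=1}^kc_iT^{e_i}\frac{A_i}{G_i}f^{c_i-1} \]
satisfies $\res(\Psi v)=0$ for all $v\in\kappa[T]_{<n}$. In other words, $\deg\{\Psi\}<-n$. Some $A_i$ with $i\ge1$ is nonzero, since otherwise $\{\Psi\}=A_0/G_0$ would have degree at least $-2t\ge-n$.

Multiply $\Psi$ by $T^E\prod_{i=0}^kG_i$. The first term becomes a polynomial, and we obtain
\[ \deg\Bigl\{\sum_{i=1}^kB_if^{c_i-1}\Bigr\}<-n+2t+E\le-\lambda n \]
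for polynomials $B_i$ of degree at most $2t+2E$, not all zero. For fixed $B_i$, Lemma \ref{gap} bounds the dimension of the set of solutions by $(1-\eta_1)n$. By \eqref{t-small}, the $B_i$ vary in a space of dimension at most $\eta_1n/2$. This proves Step 1.

\emph{Step 2: a point of $X^\infty\setminus R_t$ over a good $f$ is not in $\Sigma$.} Let $G_i$ be the quotient of $P_i^\infty(f)$ by the product of its distinct linear factors. A root of multiplicity $m$ contributes $m-1$ to $\deg G_i$, and it provides $\fl{m/2}\ge(m-1)/2$ disjoint repeated pairs. Hence $\sum_i\deg G_i<2t$, and \eqref{surj} is surjective.

The partial derivatives of $\prod_j(T-x_{i,j})$ with respect to the $x_{i,j}$ span the multiples of $G_i$ of degree less than $N_i$. So the Jacobian of $X^\infty$ has full rank provided that the multiples of $G_0$ in $\kappa[T]_{<n}$ map onto $\bigoplus_{i\ge1}\kappa[T]/(G_i)$. This follows from the surjectivity of \eqref{surj}.

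\emph{Step 3: the good $f$ in the image of $X^\infty\cap R_t$ lie in a set of dimension at most $n-t$.} For such $f$ there are monic $Q_0,\dots,Q_k$ of total degree $t$ with $Q_i^2\mid P_i^\infty(f)$. Fix their degrees. The tuples $(f,Q_0,\dots,Q_k)$ are cut out in $\mathbb A^{n+t}$ by $2t$ equations. The derivative of these equations in the $f$ direction is \eqref{surj} with $G_i=Q_i^2$. So where $f$ is good, the solution set is smooth of dimension $n-t$.

Together, the three steps show that $\Sigma$ and $X^\infty\cap R_t$ both have dimension at most $\max((1-\eta_1/2)n,\,n-t)$. For $n$ large this is at most $(1-\eta)n$, with $\eta=\eta_1/(9k)$. Finally, the closure of $X\cap R_t$ in $\mathbb P^N$ meets the hyperplane $z=0$ inside the projectivization of $X^\infty\cap R_t$. Hence $\dim(X\cap R_t)\le\dim(X^\infty\cap R_t)$.
\end{proof}

The product of symmetric groups $\Sy=\prod_{i=0}^k\Sy_{N_i}$ acts on $X$ by permuting the coordinates. Fix a prime $\ell\ne p$.

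\begin{prop}\label{vanishing}
Suppose that $\sigma<n-1$. Then $H^j_c(X,\Ql)=0$ for $n+\sigma+1<j<2n$. Moreover $H_c^{2n}(X,\Ql)=\Ql(-n)$, with trivial action of $\Sy$.
\end{prop}

\begin{proof}
We use \cite[Lemma 2.4]{Saw}, which states the following. Let $\overline X$ be a projective complete intersection of dimension $n$ with a hyperplane section $D$. Let $Z$ be the closed set of points where $\overline X$ is not smooth or $D$ is not a smooth divisor. Then $H_c^j(\overline X\setminus D,\Ql)$ vanishes for $n+\dim Z+1<j<2n$, and it equals $\Ql(-n)$ for $j=2n$ if $\dim Z<n-1$.

By Lemma \ref{ci} this applies here, and $Z\cap D$ lies in the projectivization of $\Sigma$. Thus $\dim Z\le\dim(Z\cap D)+1\le\sigma$. The group $\Sy$ acts on $H_c^{2n}$ by permuting the irreducible components of $X$, and there is only one.
\end{proof}

\section{Factorization functions}\label{s-ff}

We use the formalism of \cite[\S3]{Saw}. Let $\nu:\mathbb A^m\to\Poly_m$ be the finite map over $\F_q$ given by $x\mapsto\prod_j(T-x_j)$.

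\begin{defi}
For a representation $\rho$ of $\Sy_m$ over $\Ql$, let $K_\rho$ be the sheaf $(\nu_*\Ql\otimes\rho)^{\Sy_m}$ on $\Poly_m$. Let $F_\rho$ be its trace function on $\M_m$. Write $\wedge^s$ for the $s$th exterior power of the permutation representation $\Ql^m$. We call $\rho$ \emph{$r$-basic} if it is some $\wedge^s$, or if it is induced from the trivial representation of a subgroup $\Sy_{m_1}\times\dots\times\Sy_{m_j}$ with $j\le r$ and $m_1+\dots+m_j=m$.
\end{defi}

If $\rho$ is induced from $\Sy_{m_1}\times\dots\times\Sy_{m_j}$, then $K_\rho$ is the pushforward of $\Ql$ under the multiplication map
\begin{equation}\label{mult}
\Poly_{m_1}\times\dots\times\Poly_{m_j}\to\Poly_m .
\end{equation}
In this case $F_\rho(g)$ counts the factorizations of $g$ into monic factors of degrees $m_1,\dots,m_j$; see \cite[Lemma 3.8]{Saw}.

Next we describe the stalk of $K_{\wedge^s}$ at a polynomial $g$, as in \cite[proof of Lemma 3.6]{Saw}. Let $\Omega(g)$ be the set of distinct roots of $g$. Each $x\in\nu^{-1}(g)$ gives a surjection $\{1,\dots,m\}\to\Omega(g)$, and hence an injection $\iota_x:\Ql^{\Omega(g)}\to\Ql^m$. We claim that
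\begin{equation}\label{stalk}
\textstyle\bigwedge^s\Ql^{\Omega(g)}\to(K_{\wedge^s})_g,\qquad v\mapsto\bigl((\bigwedge^s\iota_x)(v)\bigr)_{x\in\nu^{-1}(g)}
\end{equation}
is an isomorphism. Indeed, the target is the subspace of $\wedge^s$ fixed by the stabilizer of any one $x$. This stabilizer is a product of symmetric groups, one for each distinct root. The $\Sy_h$-invariants in the exterior algebra of $\Ql^h$ are spanned by $1$ and the sum of the basis vectors, because a wedge of two or more basis vectors is negated by a transposition. The claim follows.

\begin{lemma}\label{expand}
Let $m\ge2$, $r\geq 1$ and $F\in\{\mu,\Lambda,d_1,\dots,d_r\}$. On $\M_m$ we can write $F=\sum_\rho w_\rho F_\rho$, where the $\rho$ are $r$-basic, and the $w_\rho$ are integers with
\[ \sum_\rho|w_\rho|\le m^{2r},\qquad\sum_\rho w_\rho\dim\rho^{\Sy_m}=\langle F\rangle_m. \]
\end{lemma}

\begin{proof}
For $d_j$, sum over the $\binom{m+j-1}{j-1}\le(m+1)^{j-1}$ choices of $m_1,\dots,m_j$. For the other two functions, \eqref{stalk} gives
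\[ \sum_{s=0}^m(-u)^sF_{\wedge^s}(g)=\prod_{\pi\mid g,\ \pi\text{ prime}}(1-u^{\deg\pi}). \]
The coefficient of $u^m$ gives $\mu=(-1)^mF_{\wedge^m}$. The derivative at $u=1$ gives $\Lambda=\sum_s(-1)^{s-1}sF_{\wedge^s}$. Finally, $\dim(\wedge^s)^{\Sy_m}$ is $1$ for $s\le1$ and $0$ for $s\geq 2$.
\end{proof}

Let $\varphi:U_m\to\Poly_m$ be the smooth group scheme whose fiber over $g$ is the group of units modulo $g$. It is the space of tuples of polynomials $(g,y,y',w)$ with
\begin{equation}\label{units}
\deg y<m,\quad\deg y'<m,\quad\deg w<m-1,\qquad yy'=1+gw .
\end{equation}

\begin{lemma}\label{unit-lemma}
Over $\overline\F_q$, we have $R\varphi_!\Ql[2m]\cong\bigoplus_{s=0}^mK_{\wedge^s}[s]$.
\end{lemma}

\begin{proof}
We ignore Tate twists. For a smooth morphism $\psi:U\to S$ of relative dimension $m$, let $C(U/S)=R\psi_!\psi^!\Ql=R\psi_!\Ql[2m]$ be the relative homology complex. It is covariant in $U$, compatibly with base change in $S$. In degree $-s$, its stalk at a point is the homology group $H_s$ of the fiber.

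Evaluating a unit at the ordered roots defines a morphism $\nu^*U_m\to\mathbb G_m^m\times\mathbb A^m$ over $\mathbb A^m$. Since $H_s(\mathbb G_m^m)=\wedge^s$, we get a map
\[ \nu^*C(U_m/\Poly_m)\to\bigoplus_s\wedge^s[s] \]
to a constant complex. Take its adjoint, and compose with the averaging projections $\nu_*\Ql\otimes\wedge^s\to K_{\wedge^s}$. This gives a map $C(U_m/\Poly_m)\to\bigoplus_sK_{\wedge^s}[s]$.

We check that it is an isomorphism on the stalk at $g$. Evaluation at the distinct roots maps the units modulo $g$ onto $\mathbb G_m^{\Omega(g)}$, with kernel an affine space. So $H_s$ of the fiber is $\bigwedge^s\Ql^{\Omega(g)}$. For $x\in\nu^{-1}(g)$, the map from this fiber to $\mathbb G_m^m$ induces $\bigwedge^s\iota_x$ on $H_s$. Hence our map on stalks is the isomorphism \eqref{stalk}.
\end{proof}

\section{Proofs of the main theorems}

We return to the setting of Section \ref{s-geom}, with $\kappa=\overline\F_q$ and all $\alpha_{i,j}\in\F_q((1/T))$. Then $X$ and the maps $P_i$ are defined over $\F_q$. Cohomology is taken over $\overline\F_q$. Given representations $\rho_i$ of $\Sy_{N_i}$ for $0\le i\le k$, put
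\[ K=\bigotimes_{i=0}^kP_i^*K_{\rho_i},\qquad\mathcal B=\sum_j\dim H^j_c(Y,K). \]

\begin{prop}\label{trace}
If $\sigma<n-1$, then
\[ \Bigl|\sum_{f\in\M_n}\prod_{i=0}^kF_{\rho_i}(P_i(f))-q^n\prod_{i=0}^k\dim\rho_i^{\Sy_{N_i}}\Bigr|\le\mathcal B\,q^{(n+\sigma+1)/2}. \]
\end{prop}

\begin{proof}
The finite map $X\to Y$ is the fiber product over $Y$ of the pullbacks, along the $P_i$, of the maps $\mathbb A^{N_i}\to\Poly_{N_i}$. By proper base change and the K\"unneth formula,
\[ H_c^j(Y,K)=\bigl(H_c^j(X,\Ql)\otimes\rho_0\otimes\dots\otimes\rho_k\bigr)^{\Sy}. \]
By the Grothendieck--Lefschetz formula, the sum over $f$ is the alternating sum of the traces of Frobenius on these groups. By Proposition \ref{vanishing}, the degree $j=2n$ gives the main term, and every other nonzero group has $j\le n+\sigma+1$. By \cite[Theorem 1]{Del}, the eigenvalues of Frobenius on $H_c^j(X,\Ql)$ have absolute value at most $q^{j/2}$.
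\end{proof}

Fix $r\ge1$, and put $\Delta=\max(b,a_1,\dots,a_k,r)$.

\begin{prop}\label{betti}
If every $\rho_i$ is $r$-basic, then $\mathcal B\le3(\Delta+2)^{9N}$.
\end{prop}

\begin{proof}
Let $W_i\to\Poly_{N_i}$ be $U_{N_i}$ if $\rho_i$ is an exterior power, and the map \eqref{mult} if $\rho_i$ is induced. Let $\psi:W\to Y$ be the fiber product of the pullbacks $P_i^*W_i$. By Lemma \ref{unit-lemma}, base change and the K\"unneth formula, a shift of $K$ is a direct summand of $R\psi_!\Ql$. Hence $\mathcal B\le\sum_j\dim H^j_c(W,\Ql)$.

We now write equations for $W$. Let $N^*=\max_iN_i$. Besides $f$, introduce a polynomial $h(u)$ of degree at most $N^*$ with $h(0)=1$, and monic polynomials $g_i$ of degree $N_i$ for $1\le i\le k$. Impose the equations
\begin{equation}\label{graph}
\begin{split}
h(u)^b&\equiv u^nf(1/u)\pmod{u^{N^*+1}},\\
g_i&=\Bigl\lfloor\sum_j\alpha_{i,j}T^{jn/b}h(1/T)^j\Bigr\rfloor .
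\end{split}
\end{equation}
Since $p\nmid b$, the first equation expresses the coefficients of $h$ as polynomials in those of $f$. The second then says that $g_i=P_i(f)$. So \eqref{graph} defines a copy of $Y$, using at most $2N$ variables and $2N$ equations.

By \eqref{units} and \eqref{mult}, each $W_i$ adds at most $3N_i$ variables and $2N_i$ equations. Thus $W$ is defined by at most $4N$ equations of degree at most $\Delta$ in at most $5N$ variables. By \cite[Theorem 12]{Katz}, an affine variety defined by $e\geq 1$ equations of degree at most $\Delta$ in $v$ variables has compactly supported Betti numbers summing to at most $3(\Delta+2)^{v+e}$.
\end{proof}

\begin{theo}\label{main}
Let $F_0,\dots,F_k\in\{\mu,\Lambda,d_1,\dots,d_r\}$. If $\sigma<n-1$, then
\[ \Bigl|\sum_{f\in\M_n}\prod_{i=0}^kF_i(P_i(f))-q^n\prod_{i=0}^k\langle F_i\rangle_{N_i}\Bigr|\le3(\Delta+2)^{9N}q^{(n+\sigma+1)/2}\prod_{i=0}^kN_i^{2r}. \]
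\end{theo}

\begin{proof}
Expand each $F_i$ by Lemma \ref{expand}, and apply Propositions \ref{trace} and \ref{betti} to each term.
\end{proof}

\begin{corollary}\label{cor-pair}
Theorem \ref{intro-pair} holds.
\end{corollary}

\begin{proof}
Take $k=r=1$ and $\Phi_1(x)=x^c+M$. Then \eqref{dominant} holds, $N=(c+1)n$, and $\Delta=a\ge3$. Lemma \ref{sing-pair} gives $\sigma\le n/b+2an/p$, so
\[ \frac{n+\sigma+1}2\le\Bigl(\frac12+\frac1{2b}+\frac ap\Bigr)n+\frac12 . \]
If $\sigma<n-1$, the result follows from Theorem \ref{main}, because $3n^2(cn)^2\le5^{(c+1)n}$. Otherwise the exponent of $q$ in the claimed bound is at least $n$. The claim then follows from the trivial bound $(cn^2+1)q^n$.
\end{proof}

\begin{corollary}\label{cor-general}
There are $\delta>0$ and $q_0$, depending only on $b,a_1,\dots,a_k,r$, and $n_0$, depending only on these and $E$, with the following property. Suppose that $q\ge q_0$ and $p\nmid ba_1\cdots a_k$. Let $n\ge n_0$ be a multiple of $b$ satisfying \eqref{dominant}. Then for all $F_0,\dots,F_k\in\{\mu,\Lambda,d_1,\dots,d_r\}$,
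\[ \Bigl|\sum_{f\in\M_n}F_0(f)\prod_{i=1}^kF_i(\fl{\Phi_i(f)})-q^n\prod_{i=0}^k\langle F_i\rangle_{N_i}\Bigr|\le q^{(1-\delta)n}. \]
\end{corollary}

\begin{proof}
For $n$ large, Proposition \ref{sing-general} gives $\sigma\le(1-\eta)n<n-1$, and we have $N\le(2+\sum_ic_i)n$. The bound in Theorem \ref{main} is then at most $C^nq^{(1-\eta/2)n+1/2}$, where $C$ depends only on $b$, the $a_i$ and $r$. Take $q_0=C^{8/\eta}$, $n_0\ge4/\eta$ and $\delta=\eta/4$.
\end{proof}

\section{Counting primes}

To pass from $\Lambda$ to the primes we must discard proper prime powers. This needs an argument, because for $c>2$ there can be more proper prime powers of degree $cn$ than there are polynomials $f$.

\begin{lemma}\label{powers}
Let $\eta$ be as in Proposition \ref{sing-general}. There is a constant $C$, depending only on $b$ and the $a_i$, such that the following holds for $n$ large in terms of these and $E$. The number of $f\in\M_n$ for which some $P_i(f)$ is a proper prime power is at most $C^nq^{(1-\eta)n}$.
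\end{lemma}

\begin{proof}
If $P_i(f)=\pi^j$ with $j\ge2$, then $P_i(f)=Q^2R$ with $Q=\pi^{\fl{j/2}}$, and $\deg Q\ge N_i/3$. For each $i$ and each integer $s$ with $N_i/3\le s\le N_i/2$, let $V_{i,s}$ be the variety of triples $(f,Q,R)$ of monic polynomials with $\deg f=n$, $\deg Q=s$ and $P_i(f)=Q^2R$.

This variety is finite over $Y$. Its image lies in the image of $X\cap R_t$, where $t$ is as in Proposition \ref{sing-general}. So $\dim V_{i,s}\le(1-\eta)n$. Using \eqref{graph}, we can define $V_{i,s}$ by at most $3N$ equations of degree at most $\max(3,b,a_1,\dots,a_k)$ in at most $3N$ variables. By \cite[Theorem 12]{Katz}, the sum of its compactly supported Betti numbers is at most exponential in $n$. By the trace formula and \cite{Del}, $|V_{i,s}(\F_q)|$ is at most this sum times $q^{(1-\eta)n}$. Now sum over $i$ and $s$.
\end{proof}

\begin{corollary}\label{cor-primes}
Keep the hypotheses of Corollary \ref{cor-general} with $r=1$, after decreasing $\delta$ and increasing $q_0$ and $n_0$ if necessary. Let $I\subseteq\{0,\dots,k\}$. Then
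\[ \Bigl|\,\#\{f\in\M_n:P_i(f)\text{ is irreducible for all }i\in I\}-\frac{q^n}{\prod_{i\in I}N_i}\Bigr|\le q^{(1-\delta)n}. \]
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor-general} with $F_i=\Lambda$ for $i\in I$ and $F_i=1$ otherwise, and divide by $\prod_{i\in I}N_i$. Each $f$ that we wish to count then has weight $1$. Any other $f$ of nonzero weight has weight at most $1$ and is counted in Lemma \ref{powers}. For $q$ large, that lemma bounds the contribution of such $f$ by $q^{(1-\eta/2)n}$.
\end{proof}

Theorem \ref{intro-tuples} is the case $\Phi_i(x)=x^{c_i}+M_i$ and $I=\{0,\dots,k\}$. There $E=0$ and $N_i=c_in$, and \eqref{dominant} holds for $n\ge2b$ because $\deg M_i<c_in$. So the constants do not depend on the $M_i$.

\end{document}
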